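# LAST EXCEEDANCES AND THE MAXIMA OF ASYMPTOTICALLY GAUSSIAN RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

A short proof is given of the theorem of Chan and Lai on level and boundary crossing probabilities of asymptotically Gaussian random fields. The crossing event is split according to the last exceedance on an ordered lattice. The probability of each piece is found by conditioning at a distant corner and checking that no mass is lost. This replaces the double sum method and handles nonstationary fields, growing domains and moving boundaries in one step. Two of the original assumptions turn out to be unnecessary.

**1. Introduction.** This paper gives a simpler proof of the main theorem of Chan and Lai [8], which evaluates the probability that a random field crosses a high level. For stationary Gaussian processes and stationary isotropic Gaussian fields, the answer goes back to Pickands [12] and Qualls and Watanabe [14]. Chan and Lai removed both stationarity and normality. They considered fields $X_c$ that have normal tails and whose local increments, given a high value, are approximately Gaussian. They showed that

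$$(1.1)\qquad P\Big\{\sup_{t\in D}X_c(t)>c\Big\}\sim\psi(c)\Delta_c^{-d}\int_D H(t)\,dt,$$

where $\psi$ approximates the normal tail, $\Delta_c$ is the width of a typical high excursion and $H(t)$ is a Pickands constant that varies with $t$. Their proof is a form of the double sum method. It treats cubes of side $K\Delta_c$, shows that the resulting constants are equicontinuous uniformly in $K$, and bounds the probability that the field is high both inside and outside such a cube. It then obtains $H$ by a Cauchy argument while passing to larger cubes.

We start instead from the identity

$$(1.2)\qquad P\Big(\bigcup_s F_s\Big)=\sum_s P\Big(F_s\setminus\bigcup_{s'\succ s}F_{s'}\Big),$$

which holds for any finite, totally ordered family of events. If $F_s$ is the event of an exceedance at a point $s$ of a fine lattice, then (1.2) is essentially a Riemann sum for the integral in (1.1).

Albin [2] and Albin and Choi [3] used (1.2) for stationary processes on the line. The obstacle to using it here is that a term of (1.2) involves the field on *all sides* of a point where it is *above* the level. The assumptions of [8] describe only *one orthant*, seen from a point where the field is *below* the level. We overcome this by conditioning at a distant corner, from which the whole neighborhood of $s$ lies in the positive orthant. This gives a lower bound for every local probability at $s$. As the corner recedes, these lower bounds exhaust the total mass, so they are the true limits.

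Section 2 states the results and discusses earlier work. Section 3 contains the proofs, the core of which is Lemmas 3.1 and 3.2 and the proof of Theorem 2.2.

**2. Basic results and discussion.** We largely keep the notation of [8]. Thus $\psi(z)=(2\pi z^2)^{-1/2}e^{-z^2/2}$, $I_{t,\zeta}=\prod_{i=1}^d[t_i,t_i+\zeta)$, and $[D]_\delta$ is the open $\delta$-neighborhood of $D\subset\mathbf R^d$. Inequalities between vectors are coordinatewise. All suprema are assumed measurable, and $C$ denotes a constant that may change from line to line.

Fix $0<\alpha\le2$ and a function $L$ slowly varying at $0$. Let $\Delta_z$ be the least positive root of $x^\alpha L(x)=(2z^2)^{-1}$. Then $\Delta_z$ is regularly varying with index $-2/\alpha$, and Potter's bounds ([6], Theorem 1.5.6) give, for large $z$,

$$(2.1)\qquad \tfrac12(z'/z)^{-3/\alpha}\le\Delta_{z'}/\Delta_z\le2\qquad(z'\ge z).$$

Fix $r_+<\infty$. Let $\Sigma$ be the set of functions $\sigma\ge0$ of the form $\sigma^2(u)=\|u\|^\alpha r(u/\|u\|)$, with $0\le r\le r_+$, for which there is a continuous Gaussian field $W$ on $\mathbf R^d$ satisfying

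$$(2.2)\qquad W(0)=0,\qquad EW(u)=-\sigma^2(u)/2,\qquad \operatorname{Var}\{W(u)-W(v)\}=\sigma^2(u-v).$$

(In [8], $W$ is indexed by $[0,\infty)^d$. It extends to $\mathbf R^d$ because every finite set has a translate in that orthant.) Call $\sigma$ *nondegenerate* if $r>0$ everywhere. Define

$$(2.3)\qquad H_K(\sigma)=\int_0^\infty e^yP\Big\{\sup_{[0,K]^d}W>y\Big\}\,dy,\qquad H(\sigma)=\lim_{K\to\infty}K^{-d}H_K(\sigma).$$

Lemma 3.1 shows that the limit exists. Throughout, each index $t$ carries a nondegenerate $\sigma_t\in\Sigma$, with associated $r_t$ and $W_t$, such that

$$(2.4)\qquad \sup_{\|v\|=1}|r_u(v)-r_t(v)|\to0\quad\text{as }u\to t,\text{ uniformly in }t.$$

We write $H(t)=H(\sigma_t)$.

2.1. *Gaussian random fields.* Let $X$ be a separable Gaussian field on $[D]_\delta$ with mean 0, variance 1 and correlation function $\rho$. Suppose that, uniformly in $t$,

$$(2.5)\qquad 1-\rho(t,t+u)=(1+o(1))L(\|u\|)\sigma_t^2(u)\qquad\text{as }u\to0.$$

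The following is Theorem 2.1 of [8], with two provisos that Section 2.4 shows cannot be omitted.

THEOREM 2.1. (i) *Suppose that $\inf_{t\in D,\|v\|=1}r_t(v)>0$, which is automatic for bounded $D$. If $\ell_c\to\infty$ and $\ell_c\Delta_c\to0$, then uniformly in $t\in D$,*

$$P\Big\{\sup_{I_{t,\ell_c\Delta_c}}X>c\Big\}\sim\ell_c^d\psi(c)H(t).$$

(ii) *Suppose that $D$ is bounded and Jordan measurable with positive volume, and that $\rho(s,t)<1$ for distinct $s,t\in\overline D$. Then* (1.1) *holds with $X_c=X$.*

2.2. *Asymptotically Gaussian random fields.* For each $c$, let $X_c$ be a random field, $D_c$ a subset of $\mathbf R^d$ and $Z_c$ a set of levels, with $\inf Z_c\to\infty$. We assume that for some $\delta>0$ the following hold as $c\to\infty$, uniformly in $t\in[D_c]_\delta$ and $z\in Z_c$. The labels are those of [8].

(A1) For each $y>0$, $P\{X_c(t)>z-y/z\}\sim\psi(z-y/z)$.

(A2) For each $a>0$ and $m\ge1$, consider the conditional law of
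$$\{z[X_c(t+ak\Delta_z)-X_c(t)]:k\in\{0,\dots,m-1\}^d\}$$
given $X_c(t)=z-y/z$. Its bounded Lipschitz distance from the law of $\{W_t(ak)\}$ tends to 0, uniformly over bounded $y>0$.

(A4) There are positive $\gamma_a\to0$ and nonincreasing functions $N_a$, with $N_a(\gamma_a)=o(a^d)$ as $a\to0$, such that for each small $a$, for large $c$ and for $\gamma=\gamma_a$,
$$P\Big\{\sup_{I_{t,a\Delta_z}}X_c>z,\ X_c(t)\le z-\gamma/z\Big\}\le N_a(\gamma)\psi(z).$$

(A5) There is a nonincreasing $f$, with $f(x)=O(e^{-x^p})$ for some $p>0$, such that for large $c$, for $s\in[D_c]_\delta$ and for $\gamma=1$,
$$P\{X_c(t)>z-\gamma/z,\ X_c(s)>z-\gamma/z\}\le\psi(z-\gamma/z)f(\|s-t\|/\Delta_z).$$

We call these the *basic conditions*. With $Z_c=\{c\}$ they follow from (A1)–(A5) of [8]. When $Z_c$ is the range of levels of a boundary, they follow from (B1)–(B5) of [8]. The conditions (C), (A3) and (B3) of that paper are never used here.

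The assumptions of [8] also include the following, which we need only for (2.8) below.

(U) The bound in (A4) holds for all $\gamma_a\le\gamma\le z$, and the bound in (A5) for all $0<\gamma\le z$. For each $n$, $\int_1^\infty\omega^nN_a(\gamma_a+\omega)\,d\omega<\infty$ when $a$ is small.

Everything will be deduced from one statement about disjoint cubes, each with its own level.

THEOREM 2.2. *Assume the basic conditions. For each $c$, let $\mathcal J_c$ be a finite nonempty family of disjoint cubes $J=I_{t_J,\zeta_J}\subset[D_c]_{\delta/2}$, with levels $z_J\in Z_c$, such that $\min_J\zeta_J/\Delta_{z_J}\to\infty$. Then*

$$(2.6)\qquad P\Big\{\sup_JX_c>z_J\text{ for some }J\in\mathcal J_c\Big\}\sim\sum_{J\in\mathcal J_c}\psi(z_J)\Delta_{z_J}^{-d}\int_JH(t)\,dt.$$

The next result is Theorem 2.5 of [8].

THEOREM 2.3. *Assume the basic conditions with $D_c=D$ and $Z_c=\{c\}$. Then $H$ is uniformly continuous and bounded away from $0$ and $\infty$ on $D$. If $\ell_c\to\infty$ and $\ell_c\Delta_c\to0$, then uniformly in $t\in D$,*

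$$(2.7)\qquad P\Big\{\sup_{I_{t,\ell_c\Delta_c}}X_c>c\Big\}\sim\ell_c^d\psi(c)H(t).$$

*If* (U) *also holds and $\delta'<\delta$, then uniformly in $t\in D$ and $B\subset[D]_{\delta'}$,*

$$(2.8)\qquad P\Big\{\sup_{I_{t,\ell_c\Delta_c}}X_c>c,\ \sup_{B\setminus I_{t,\ell_c\Delta_c}}X_c>c\Big\}=o(\ell_c^d\psi(c)).$$

The margin $\delta'<\delta$ keeps the lattice cells covering $B$ inside the region where the assumptions apply. It is tacit in [8], where $\delta$ is only required to exist.

2.3. *Boundary crossing probabilities.* Let each $D_c$ be bounded and measurable, and let $b_c$ be a measurable boundary. Let $Z_c$ be the closed interval between the infimum and supremum of $b_c$ on $[D_c]_\delta$. As in [8], suppose that for some $\zeta_c\to0$,

$$(2.9)\qquad \sup_{t\in[D_c]_\delta}\Delta_{b_c(t)}=o(\zeta_c),\qquad \sup_{t\in[D_c]_{2\zeta_c}}\ \sup_{u,v\in I_{t,\zeta_c}}|b_c^2(u)-b_c^2(v)|\to0.$$

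Among the tiles $I_{t,\zeta_c}$, $t\in\zeta_c\mathbf Z^d$, let $D_c^-$ be the union of those contained in $D_c$, and $D_c^+$ the union of those meeting $D_c$. Put $w_c(t)=\psi(b_c(t))\Delta_{b_c(t)}^{-d}H(t)$.

THEOREM 2.4. *Under the basic conditions and* (2.9),

$$(1-o(1))\int_{D_c^-}w_c\le P\{X_c(t)>b_c(t)\text{ for some }t\in D_c\}\le(1+o(1))\int_{D_c^+}w_c.$$

*The probability is therefore asymptotic to $\int_{D_c}w_c$ whenever*

$$(2.10)\qquad \int_{D_c^+\setminus D_c^-}w_c=o\Big(\int_{D_c}w_c\Big).$$

This is Theorem 2.8 of [8], with its condition on the edge of $D_c$ corrected to (2.10) and its restriction on the diameter of $D_c$ removed. The following contains Corollaries 2.6 and 2.7 of [8].

COROLLARY 2.5. *Assume the basic conditions with $Z_c=\{c\}$. Suppose that $\operatorname{vol}(D_c^+\setminus D_c^-)=o(\operatorname{vol}D_c)$ for some $\zeta_c\to0$ with $\Delta_c=o(\zeta_c)$. Then* (1.1) *holds with $D$ replaced by $D_c$. In particular, it holds for a fixed, bounded, Jordan measurable $D$ of positive volume.*

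2.4. *Discussion and related literature.* Conditional limit assumptions such as (A2) originate with Berman [5]. Decomposition by the last exceedance is due to O'Brien [11] for sequences. Albin [2] and Albin and Choi [3] applied it in continuous time, and [3] is the closest predecessor of our proof. For stationary lattice fields it has been used with the lexicographic order; see Soja-Kukieła [15] and the references there. Dieker and Yakir [9] and Bisewski, Hashorva and Shevchenko [7] give related representations of Pickands constants. The shift invariance (3.2) is a known change of measure ([10]; [9], Lemma 1), and the one-dimensional form of Lemma 3.1 is known from [2, 3]. In proving (2.8), we borrow from [8] the device of lowering the level by an amount that grows with distance.

What is added here is Lemma 3.2, together with the ordering of cubes by level, which lets (1.2) handle a moving boundary. Lemma 3.2 is in the spirit of Basrak and Segers [4], who recover two-sided tail limits from one-sided ones for stationary sequences. Wu and Samorodnitsky [16] showed that the analogous implication fails for stationary fields in general. The argument succeeds here, without stationarity, because $Ee^{W(u)}=1$, so the limit seen from a distant corner loses no mass. We need no counterpart of Theorem 2.4 or Lemmas 5.1 and 5.2 of [8], and (2.8) plays no part in the proof of the crossing formulas. We do not revisit the applications in [8].

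Three statements in [8] need the provisos made above. Let $U$ be the stationary Gaussian process with correlation $e^{-|u|}$.

(a) The process $\xi_1\cos t+\xi_2\sin t$, with independent standard normal $\xi_i$, satisfies (2.5). It has the same maximum on $[0,2\pi]$ as on $[0,4\pi]$. So Theorem 2.1(ii) needs a condition such as $\rho<1$.

(b) For $X(t)=U(\log t)$ on $D=[2,\infty)$, we have $r_t=1/t$ and $H(t)\to0$. The probability in Theorem 2.1(i) is at least $P\{U(0)>c\}$, so uniformity fails without the lower bound on $r_t$.

(c) Theorem 2.8 of [8] has an unweighted volume condition in place of (2.10). That suffices when $\sup b_c^2-\inf b_c^2$ is bounded, but not in general. Take
$$X_c=U,\qquad D_c=[0,1]\cup\{2\},\qquad \zeta_c=1/c,\qquad b_c^2(t)=c^2+8|t-2|\log c.$$
The volume condition and (2.9) hold, and $\int_{D_c}w_c=O(c^{-2}\psi(c))$. Yet the crossing probability is at least $P\{U(2)>c\}\sim\psi(c)$.

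**3. Proofs of Theorems 2.1–2.4 and Corollary 2.5.** We use one standard Gaussian estimate, which follows from Dudley's bound and the Borell–TIS inequality ([1], Theorems 1.3.3 and 2.1.1). Let $V$ be a centered separable Gaussian field on $[0,1]^d$ with $V(0)=0$ and $E(V(u)-V(v))^2\le\varepsilon^2\|u-v\|^\beta$. Then $M=\sup V$ satisfies $P\{M>x\}\le Ce^{-x^2/(C\varepsilon^2)}$ for $x>0$, with $C=C(d,\beta)$. By the Cauchy–Schwarz inequality, uniformly over such $V$,

$$(3.1)\qquad E[e^M;M>\sqrt\varepsilon\,]=O(\varepsilon^n)\quad\text{as }\varepsilon\to0,\text{ for every }n.$$

Give $\Sigma$ the topology of uniform convergence on the unit sphere. It is compact by the Arzelà–Ascoli theorem, since $|\sigma(u)-\sigma(v)|\le\sigma(u-v)\le r_+^{1/2}\|u-v\|^{\alpha/2}$.

For $\sigma\in\Sigma$, put $Y(u)=W(u)-y$, and let $\nu$ be the product of $e^y\,dy$ on $\mathbf R$ with the law of $W$. Then $\nu\{Y(0)>0\}=1$, and for $\gamma\in\mathbf R$ and $h\in\mathbf R^d$,

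$$(3.2)\qquad \nu\{Y+\gamma\in\cdot\}=e^\gamma\nu\{Y\in\cdot\},\qquad \nu\{Y(\cdot-h)\in\cdot\}=\nu\{Y\in\cdot\}.$$

The first identity is a change of variable in $y$. For the second, tilt the law of $W$ by the density $e^{W(h)}$. This preserves covariances and gives $W(u)-W(h)$ the mean

$$\tfrac12\{\sigma^2(h)-\sigma^2(u)\}+\operatorname{Cov}\{W(u)-W(h),W(h)\}=-\tfrac12\sigma^2(u-h).$$

So $W-W(h)$ acquires the law of $W(\cdot-h)$, and substituting $y=y'+W(h)$ proves the identity. Integrating in $y$ also gives

$$(3.3)\qquad \nu\{Y(0)>-\gamma,\ Y(u)\ge0\}=E\min(e^\gamma,e^{W(u)})\le Ee^{(\gamma+W(u))/2}=e^{\gamma/2-\sigma^2(u)/8}.$$

Let $\prec$ be the lexicographic order on $\mathbf Z^d$, and define

$$\pi_{a,R}(\sigma)=\nu\{Y(0)>0,\ Y(ak)\le0\text{ for all }k\succ0\text{ with }\|k\|\le R\}.$$

As $R\to\infty$, this decreases to $\pi_a(\sigma):=\pi_{a,\infty}(\sigma)$.

LEMMA 3.1. *The limit $H$ in* (2.3) *exists and is bounded on $\Sigma$. Moreover $a^{-d}\pi_a\le H$ for all $a>0$, and*

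$$\varepsilon_a:=\sup_\Sigma\,(H-a^{-d}\pi_a)\to0\qquad\text{as }a\to0.$$

*At each nondegenerate $\sigma$, the functions $\pi_a$ and $H$ are continuous and $H(\sigma)>0$.*

PROOF. Let $m_n=\nu\{Y(ak)>0\text{ for some }k\in\{0,\dots,n-1\}^d\}$, and expand $m_n$ by (1.2). By (3.2), each of the $n^d$ terms lies in $[\pi_a,1]$. It is at most $\pi_{a,R}$ unless its index is within $R$ of the edge of the cube. Hence $n^{-d}m_n\to\pi_a$.

Take $n=\lceil K/a\rceil$ and note that $1+H_K=\nu\{\sup_{[0,K]^d}Y>0\}$. If $Y$ is positive somewhere in a lattice cell, then either it exceeds $-\gamma$ at the lower corner of the cell or it does not. So by (3.2), with $M_a=\sup_{[0,a]^d}W$ and $\gamma>0$,

$$m_n\le1+H_K\le e^\gamma m_n+n^d\nu\Big\{\sup_{[0,a]^d}Y>0,\ Y(0)\le-\gamma\Big\}\le e^\gamma m_n+n^dE[e^{M_a};M_a>\gamma].$$

Since $EW\le0$, we can apply (3.1) with $\varepsilon^2=r_+a^\alpha$ and $\gamma=\sqrt\varepsilon$. Letting $K\to\infty$ yields

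$$a^{-d}\pi_a\le\liminf K^{-d}H_K\le\limsup K^{-d}H_K\le e^\gamma a^{-d}\pi_a+o(1),$$

where $\gamma$ and the $o(1)$ term tend to 0 with $a$, uniformly on $\Sigma$. One fixed small $a$ bounds the $\limsup$ uniformly on $\Sigma$, and hence bounds $a^{-d}\pi_a$ for every $a$. Letting $a\to0$ proves the first two sentences of the lemma.

For finite $R\ge1$, $\pi_{a,R}=E(1-\max_{k\succ0,\|k\|\le R}e^{W(ak)})^+$ is continuous on $\Sigma$. By (3.3),

$$0\le\pi_{a,R}-\pi_a\le\sum_{\|k\|>R}e^{-\sigma^2(ak)/8}.$$

This tends to 0 uniformly near a nondegenerate $\sigma$. So $\pi_a$ is continuous there, and so is the uniform limit $H$ of $a^{-d}\pi_a$. Finally, $\pi_a\ge1-\sum_{k\ne0}e^{-\sigma^2(ak)/8}>0$ for large $a$, whence $H(\sigma)>0$. □

LEMMA 3.2. *Assume* (A1), (A2) *and* (A5). *Let $c\to\infty$ along a sequence, with $t=t_c\in[D_c]_{\delta/2}$, $z=z_c\in Z_c$ and $\sigma_t\to\sigma$. Put*

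$$\xi_c(u)=z[X_c(t+u\Delta_z)-z],\qquad \mu_c=P/\psi(z).$$

*Then $\sigma$ is nondegenerate, and for $a>0$, $1\le R<\infty$ and $\gamma\ge0$,*

$$(3.4)\qquad \mu_c\{\xi_c(0)>-\gamma,\ \xi_c(ak)\le-\gamma\text{ for all }k\succ0\text{ with }\|k\|\le R\}\to e^\gamma\pi_{a,R}(\sigma).$$

PROOF. Let $S\subset a\mathbf Z^d$ be finite, and regard $\xi_c$ and $Y$ as vectors indexed by $S$. Choose a corner $h\in a\mathbf Z^d$ with $h\le u$ for all $u\in S$. We first show that for open $A\subset\mathbf R^S$,

$$(3.5)\qquad \liminf\mu_c\{\xi_c\in A\}\ge\nu\{Y\in A,\ Y(h)<0\}.$$

Apply the assumptions at $t'=t+h\Delta_z$, noting that $\sigma_{t'}\to\sigma$ by (2.4). By (A1), the distribution of $-\xi_c(h)$ under $\mu_c$ converges vaguely on $(0,\infty)$ to $e^y\,dy$. By (A2), given $\xi_c(h)=-y$, the vector $\xi_c$ converges in law to $W(\cdot-h)-y$, uniformly for bounded $y>0$. Let $0\le g\le\mathbf 1_A$ be Lipschitz, and let $0\le\chi\le1$ be continuous with compact support in $(0,\infty)$. Then

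$$\int g(\xi_c)\chi(-\xi_c(h))\,d\mu_c\to\int\chi(y)\,Eg(W(\cdot-h)-y)\,e^y\,dy=\int g(Y)\chi(-Y(h))\,d\nu,$$

by (3.2). Letting $g\uparrow\mathbf 1_A$ and $\chi\uparrow\mathbf 1_{(0,\infty)}$ gives (3.5).

Next take $S=\{0,w\}$ and $A=(-1,\infty)^2$. Since $a$ is arbitrary, $w$ can be any rational vector. As $\nu\{Y(h)\ge0\}=1$, (A5) and (3.5) give

$$e\,f(\|w\|)\ge e\,E\min(1,e^{W(w)})-1.$$

If $\sigma$ were degenerate, it would vanish on a line, and there would be rational $w$ with $\|w\|\to\infty$ and $\sigma(w)\to0$. The inequality would then give $0\ge e-1$. So $\sigma$ is nondegenerate.

Now let $0\in S$, and let $A$ be an open subset of the half-space $\{x:x(0)>-\gamma\}$. Send the corner $h$ to infinity. By (3.3), $\nu\{Y\in A,Y(h)\ge0\}\to0$, so (3.5) improves to

$$\liminf\mu_c\{\xi_c\in A\}\ge\nu\{Y\in A\}.$$

On the other hand, (A1) and monotonicity in $\gamma$ give

$$\limsup\mu_c\{\xi_c(0)>-\gamma\}\le e^\gamma=\nu\{Y(0)>-\gamma\}.$$

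By the portmanteau theorem, the distribution of $\xi_c$ under $\mu_c$, restricted to the half-space, converges weakly to that of $Y$ under $\nu$. The set in (3.4) has $\nu$-null boundary because no $Y(u)$ has atoms. Its $\nu$-measure is $e^\gamma\pi_{a,R}(\sigma)$ by (3.2). □

Since $\Sigma$ is compact, the two lemmas and (2.4) have the following consequence, by passing to subsequences. There is $H_->0$ such that, uniformly in $t\in[D_c]_{\delta/2}$ as $c\to\infty$,

$$(3.6)\qquad H(t)\ge H_-,\qquad H(u)-H(t)\to0\ \text{ if }\|u-t\|\to0.$$

PROOF OF THEOREM 2.2. Write $p_c$ and $\Lambda_c$ for the left and right sides of (2.6). Fix a small $a$ with $\gamma_a\le1$; the $o(\cdot)$ terms below refer to $c\to\infty$ with $a$ fixed.

Cut each cube $J$ into cells $I_{s,a\Delta_{z_J}}$, $s\in t_J+a\Delta_{z_J}\mathbf Z^d$. Let $G$ be the set of corners $s$ of those cells that lie wholly in their cube. For $s\in G\cap J$, put

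$$z_s=z_J,\qquad F_s^\gamma=\{X_c(s)>z_s-\gamma/z_s\},$$

and let $\Psi_c=\sum_{s\in G}\psi(z_s)$. The incomplete cells form a uniformly vanishing fraction of the cells of each cube. By (A1) and (A4), each of them is crossed with probability $O(\psi(z_J))$. Applying (A4) to the complete cells, we obtain

$$(3.7)\qquad P\Big(\bigcup_{s\in G}F_s^0\Big)\le p_c\le P\Big(\bigcup_{s\in G}F_s^{\gamma_a}\Big)+(N_a(\gamma_a)+o(1))\Psi_c.$$

Order $G$ by listing the cubes in nondecreasing order of level, and the points of each cube lexicographically. Call $s\in G$ *interior* if its distance from the complement of its cube exceeds $\lambda_c\Delta_{z_s}$, where $\lambda_c=(\min_J\zeta_J/\Delta_{z_J})^{1/2}$. We claim that for $\gamma\in\{0,\gamma_a\}$, uniformly over interior $s$,

$$(3.8)\qquad P\Big(F_s^\gamma\setminus\bigcup_{s'\succ s}F_{s'}^\gamma\Big)=\psi(z_s)\{e^\gamma\pi_a(\sigma_s)+o(1)\}.$$

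By compactness, it suffices to prove this along a sequence $s=s_c$ with $\sigma_s\to\sigma$. Write $z=z_s$ and fix $R$. For large $c$, the points of $G$ within distance $aR\Delta_z$ of $s$ are exactly the $s+ak\Delta_z$ with $\|k\|\le R$. If only these are kept in the union, Lemma 3.2 shows that the probability is $\psi(z)\{e^\gamma\pi_{a,R}(\sigma)+o(1)\}$.

The error in dropping the other $s'\succ s$ is at most the sum over them of $P(F_s^\gamma\cap F_{s'}^\gamma)$. For such a point, the ordering gives $z':=z_{s'}\ge z$. Put $x=\|s'-s\|/\Delta_z$. The joint probability is at most $3\psi(z)f(x)$ by (A5), and at most $3\psi(z')$ by (A1). Taking the geometric mean and using (2.1),

$$P(F_s^\gamma\cap F_{s'}^\gamma)\le3\psi(z)\sqrt{f(x)}\,e^{-(z'^2-z^2)/4}\le C\psi(z)\sqrt{f(x)}\,(\Delta_{z'}/\Delta_z)^d.$$

The cells at these points are disjoint and have sides $a\Delta_{z'}\le2a\Delta_z$. Comparing volumes, the sum of $(\Delta_{z'}/\Delta_z)^d$ over those with $x\le j+1$ is at most $C_a(j+1)^d$. The error is therefore at most

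$$C_a\psi(z)\sum_{j\ge\lfloor aR\rfloor}(j+1)^d\sqrt{f(j)},$$

where the sum is the tail of a convergent series. Let $c\to\infty$ and then $R\to\infty$. Since $\pi_a(\sigma_s)\to\pi_a(\sigma)$ by Lemmas 3.1 and 3.2, (3.8) follows.

The points that are not interior form a uniformly vanishing fraction of each cube, and $P(F_s^\gamma)\le3\psi(z_s)$ for all $s$. Summing (3.8) by (1.2) thus gives

$$P\Big(\bigcup_{s\in G}F_s^\gamma\Big)=e^\gamma\sum_{s\in G}\psi(z_s)\pi_a(\sigma_s)+o(\Psi_c).$$

By (3.6),

$$\Lambda_c=a^d\sum_{s\in G}\psi(z_s)H(s)+o(\Psi_c)\ge(a^dH_--o(1))\Psi_c.$$

Substitute these into (3.7) and use $H-\varepsilon_a\le a^{-d}\pi_a\le H$. The result is

$$1-\frac{\varepsilon_a}{H_-}\le\liminf\frac{p_c}{\Lambda_c}\le\limsup\frac{p_c}{\Lambda_c}\le e^{\gamma_a}+\frac{N_a(\gamma_a)}{a^dH_-}.$$

Both bounds tend to 1 as $a\to0$. □

PROOF OF THEOREM 2.3. By Lemma 3.2, the closure of $\{\sigma_t:t\in D\}$ is a compact set of nondegenerate functions. Lemma 3.1 and (2.4) then give the stated properties of $H$. For any sequence $t=t_c\in D$, Theorem 2.2 applied to the single cube $I=I_{t,\ell_c\Delta_c}$ gives (2.7).

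To prove (2.8), first note that $D$ is bounded. Otherwise, fix a large $c$ and choose $n>2/\psi(c)$ points of $D$ far apart. By (A1) each exceeds $c-1/c$ with probability at least $\psi(c)$, and by (A5) the pairwise joint probabilities can be made to sum to less than 1. Bonferroni's inequality would then give a probability greater than 1.

Let $I^*$ be the cube concentric with $I$ and three times as wide. The sets $I$, $I^*\setminus I$ and $I^*$ are disjoint unions of cubes of side $\ell_c\Delta_c$, and the right side of (2.6) is additive. By inclusion–exclusion, both $I$ and $I^*\setminus I$ are crossed with probability $o(\ell_c^d\psi(c))$.

It remains to treat $B\setminus I^*$. Fix $0<q<p$ and $n>\max(d/q,3d/\alpha)$. By (U) and monotonicity, we can fix $a\le1$ with $N_a(\gamma)=O(\gamma^{-n})$ as $\gamma\to\infty$. In the lattice $t+a\Delta_c\mathbf Z^d$, let $G_1$ and $G_2$ be the corners of the cells meeting $I$ and $B\setminus I^*$, respectively. Then $|G_1|=O(\ell_c^d)$ and $|G_2|=O(c^{3d/\alpha})$. For $u\in G_1$ and $v\in G_2$, the number $x_v=\|v-t\|/\Delta_c$ satisfies $x_v\ge\ell_c/2$ and $\|v-u\|/\Delta_c\ge x_v/C$.

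Put $g(x)=\min(x^q,c)$. Apply (A4) with $\gamma=g(\ell_c/2)$ on $G_1$ and with $\gamma=g(x_v)$ at $v\in G_2$. Outside the events so bounded, a crossing of both sets forces some pair $u,v$ to exceed $c-g(x_v)/c$. Apply (A5) to these pairs, using $\psi(c-\gamma/c)\le2e^\gamma\psi(c)$ for $0\le\gamma\le c$. The probability of crossing both sets, divided by $\psi(c)$, is then at most

$$|G_1|N_a(g(\ell_c/2))+|G_2|N_a(c)+\sum_{v\in G_2}N_a(x_v^q)+2|G_1|\sum_{v\in G_2}e^{x_v^q}f(x_v/C).$$

The first two terms are $o(\ell_c^d)$. Both sums are tails of convergent series over $a\mathbf Z^d$, so the last two terms are also $o(\ell_c^d)$. □

PROOF OF THEOREM 2.4 AND COROLLARY 2.5. Divide the tiles into cubes of side $\zeta_c/d$, so that every such cube meeting $D_c$ has its corner in $[D_c]_{2\zeta_c}$. For the lower bound, apply Theorem 2.2 to the cubes in $D_c^-$, with $z_J=\sup_Jb_c$. For the upper bound, apply it to the cubes meeting $D_c$, with $z_J=\inf_Jb_c$. In both cases, (2.9) and regular variation give

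$$\psi(z_J)\Delta_{z_J}^{-d}\sim\psi(b_c(t))\Delta_{b_c(t)}^{-d}$$

uniformly in $J$ and $t\in J$. This proves the theorem. When $b_c\equiv c$, (2.10) is equivalent to the volume condition of the corollary, because $H$ is bounded above and below. □

PROOF OF THEOREM 2.1. We verify the basic conditions with $Z_c=\{c\}$. For (i), take $D_c=\{t_c\}$, where $t_c\in D$ is any sequence; for (ii), take $D_c=D$. The conclusions then follow from Theorem 2.2 with (3.6), and from Corollary 2.5.

Shrink $\delta$ so that $r_t$ is bounded away from 0 on $[D]_\delta$. Write $x=\|s-t\|/\Delta_c$. By (2.5) and Potter's bounds, there is $\eta>0$ such that for large $c$ and $\|s-t\|\le\eta$,

$$(3.9)\qquad c^2(1-\rho(s,t))\le Cx^{\alpha/2}\ \ (x\le1),\qquad c^2(1-\rho(s,t))\ge x^{\alpha/2}/C\ \ (x\ge1).$$

In case (i), taking $\delta\le\eta/2$ makes this valid throughout $[D_c]_\delta$. In case (ii), compactness shows that for small $\delta$, $1-\rho(s,t)$ is bounded away from 0 when $\|s-t\|\ge\eta$. Since $x^{\alpha/2}=O(c^{3/2})$ there, (3.9) again holds throughout.

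Condition (A1) is the usual normal tail estimate. For (A2), (2.4) and (2.5) give

$$c^2\{1-\rho(t+u\Delta_c,t+v\Delta_c)\}=\sigma_t^2(u-v)/2+o(1).$$

Given $X(t)=c-y/c$, the increments $c[X(t+u\Delta_c)-X(t)]$ are Gaussian, with means and covariances

$$-(c^2-y)\{1-\rho(t,t+u\Delta_c)\}=-\sigma_t^2(u)/2+o(1),$$

$$c^2\{\rho(t+u\Delta_c,t+v\Delta_c)-\rho(t,t+u\Delta_c)\rho(t,t+v\Delta_c)\}=\tfrac12\{\sigma_t^2(u)+\sigma_t^2(v)-\sigma_t^2(u-v)\}+o(1).$$

These agree with (2.2). For (A5), put $b=c-1/c$. Then

$$P\{X(s)>b,\ X(t)>b\}\le P\{X(s)+X(t)>2b\}\le\psi(b)e^{-b^2(1-\rho(s,t))/4},$$

and (3.9) supplies $f$, with any $p<\alpha/2$.

For (A4), let $a\le d^{-1/2}$ and define

$$V(u)=c[X(t+ua\Delta_c)-\rho(t,t+ua\Delta_c)X(t)],\qquad u\in[0,1]^d.$$

This field is independent of $X(t)$. By (3.9), it satisfies the hypothesis of (3.1) with $\beta=\alpha/2$ and $\varepsilon^2=Ca^{\alpha/2}$. Put $M=\sup V$, $\gamma_a=\sqrt\varepsilon$ and $y=c(c-X(t))$. The density of $y$ is at most $\psi(c)e^y$.

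For large $c$ we have $0\le\rho\le1$ on the cell, so $X\le X(t)^++M/c$ there. The event in (A4) therefore implies that either $\gamma_a\le y<M$ or $M>c^2$. Each has probability at most $\psi(c)E[e^M;M>\gamma_a]$, the second by Markov's inequality and $e^{-c^2}\le\psi(c)$. By (3.1), this expectation is $o(a^d)$ uniformly in $t$ and $c$, which proves (A4). □
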